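\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\D}{{\cal D}}
\newcommand{\E}{{\cal E}}
\newcommand{\LL}{{\cal L}}
\newcommand{\OO}{{\cal O}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

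\begin{document}

\title{Rational Hecke algebras of arbitrary first class constraints:\\ classical limit and Howe duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a Weyl algebra, an enveloping algebra, or any filtered deformation of a polynomial ring. Let $M$ be the $A$--module defined by a system of quantum constraints that is generically irreducible. We show that the division algebra of rational Dirac observables of $M$ has a classical limit, which is a central simple algebra over a field of first integrals of the classical gauge flow. The transcendence degree of this field is exactly $2\dim M-\dim\Pi$, where $\Pi$ is the bimodule generated by the delta function of the constraints. We obtain a Howe duality for all holonomic bimodules over Weyl algebras. In particular, a critical system of linear differential equations is the range of a holonomic kernel if and only if it has the largest possible number of independent rational symmetries.
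\end{abstract}

\section*{Introduction}

Sevostyanov \cite{S} extended the BRST reduction of Kostant and Sternberg \cite{KS} to any algebra $A$ with an augmented subalgebra of constraints $B$. The result is a graded algebra $Hk^*(A,B)$, the Hecke algebra. If $A$ is flat over $B$, its component of degree zero is $\End_A(M)$, where $M=A\otimes_B\C$, and the opposite algebra consists of the observables in the sense of Dirac \cite{D}.

The construction is meant to quantize the reduced phase space. When the constraints are the moment map of a reductive group, classical invariants can be lifted by averaging. For arbitrary constraints there is no averaging, and the description of the classical limit suggested at the end of \cite{S} can fail for a single constraint (Example \ref{ex}). Our purpose is to find the classical limit in general and to say how large it is.

As in Rosenlicht's theorem on rational invariants \cite{R}, the answer is birational. We work modulo modules of smaller Gelfand--Kirillov dimension. The simple objects are then the critical modules, and every system of constraints is a finite extension of such modules. The endomorphisms of a critical module $M$ in this sense form a division algebra $\Q(M)$, which we call the rational Hecke algebra. For a system of differential equations it is the algebra of symmetries with denominators. We make no assumption on the rank of the constraints, on the multiplicity of the characteristics, or on the lower order terms.

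We first show that $\Q(M)$ has a classical limit along each component $Z$ of the characteristic variety. It is a central simple algebra over a field of algebraic first integrals of the characteristic foliation of $Z$. The transcendence degree $t(M)$ of this field is the number of independent observables. The central result, Theorem \ref{main}, is the formula
\[
t(M)=2\dim M-\dim\Pi .
\]
Here $\Pi$ is a bimodule that plays the part of the delta function of the constraints, or of the projector onto physical states in refined algebraic quantization \cite{Ma}. So $t(M)$ does not depend on $Z$ or on the filtration, and it is bounded by the number of classical first integrals. It bounds in turn the Gelfand--Kirillov dimension of $Hk^0$. For the Weyl algebra $A_n$ and $\dim M=n+m$ we get $t(M)\le 2m$, which is Dirac's count of degrees of freedom.

The same method also produces observables. Any bimodule that is smaller than the tensor product of its two sides forces both sides to have symmetries. For holonomic bimodules this gives Theorem \ref{howe}. Two critical modules over Weyl algebras are joined by a holonomic kernel if and only if both have the same $m$, both have $2m$ independent observables, and their rational Hecke algebras are commensurable. A holonomic kernel always factors through the two reductions. No group is involved in the statement.

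These theorems have classical counterparts. Bonnet \cite{Bo} proved that the codimension of the Zariski closure of a general leaf of a foliation is its number of first integrals. A canonical relation of constant rank factors locally as a reduction followed by the transpose of a reduction; see \cite{Be}. On the quantum side, the closest results that we know concern reductive group actions \cite{H,Kn,Lo}, or give upper bounds for commutative subalgebras and subfields \cite{J,Re,Ba}. Characteristic foliations were used by Bernstein and Lunts \cite{BL} to construct simple modules. Our tools are Gabber's involutivity theorem, the purity theorem, and an adaptation of extremal norms and of the Berger--Wang identity \cite{BW}, whose nonarchimedean form for matrices is in \cite{Br}.

\section{Filtered algebras and microlocalization}\label{prelim}

The ground field is $\C$. By a {\em PBW algebra} we mean a filtered algebra $A$ with $F_0A=\C$ such that $S=\gr A$ is a polynomial ring in finitely many generators of positive degree. Weyl algebras, enveloping algebras and polynomial rings are examples. The class is closed under opposites and tensor products. We fix $s\ge1$ with $[F_iA,F_jA]\subset F_{i+j-s}A$ and give $S$ the resulting Poisson bracket of degree $-s$.

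The characteristic variety $\Ch M$ of a finitely generated module is the support of $\gr M$ for a good filtration. Its dimension $\dim M$ is the Gelfand--Kirillov dimension. For large $k$ the number $\dim_\C F_kM$ lies between two positive multiples of $k^{\dim M}$. A module $M\ne0$ is {\em pure} if all its nonzero submodules have the same dimension. It is {\em critical} if all its proper quotients have smaller dimension. Every nonzero module contains a critical one. A critical module is pure, and its nonzero submodules are critical.

When a dimension $\delta$ is fixed, we call a module {\em negligible} if its finitely generated submodules have dimension less than $\delta$. The {\em quotient category} is the category of all $A$--modules modulo the negligible ones. We use the following known facts.

\medskip\noindent
{\bf (A) Purity} \cite[Appendix IV, 4.11]{Bj}. A pure module $M$ has a good filtration such that every associated prime of $\gr M$ has dimension $\dim M$.

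\medskip\noindent
{\bf (B) Duality} \cite[Appendix IV]{Bj}, \cite[\S2]{YZ}. Put $c=\dim S-\delta$. The functor $M\mapsto M^\vee=\Ext_A^c(M,A)$ induces an anti-equivalence between finitely generated left and right modules of dimension at most $\delta$, both taken modulo negligible modules. If $\dim M=\delta$, then $M^\vee$ is pure of dimension $\delta$.

\medskip\noindent
{\bf (C) Involutivity} \cite{G}. Let $\Gamma$ be a $\C[\epsilon]/\epsilon^2$--algebra with $\Gamma/\epsilon\Gamma$ commutative and Noetherian. Let $Y$ be a finitely generated $\Gamma$--module, and let $\Gamma$ and $Y$ be flat over $\C[\epsilon]/\epsilon^2$. Then the radical of the annihilator of $Y/\epsilon Y$ is closed under the Poisson bracket of $\Gamma/\epsilon\Gamma$.

\medskip\noindent
{\bf (D) Microlocalization} \cite{Gi,LV}. Let $R=\bigoplus_i F_iA\,\hbar^i$, and let $\p\subset S=R/\hbar R$ be a prime ideal. The preimage of $S\setminus\p$ is an Ore set in every $R/\hbar^jR$. The inverse limit $\hat R$ of the localizations is Noetherian, $\hbar$--adically complete, without $\hbar$--torsion, and flat over $R$ on both sides. We have $\hat R/\hbar\hat R=S_\p$.

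\medskip
Put $\hat A=\hat R[\hbar^{-1}]$ and $\hat M=\hat A\otimes_AM$. A {\em lattice} in a finitely generated $\hat A$--module $P$ is a finitely generated $\hat R$--submodule $L$ with $L[\hbar^{-1}]=P$. Lattices are complete and their submodules are closed. The support of $L/\hbar L$ does not depend on $L$; we call it the support of $P$. A good filtration on $M$ gives a lattice in $\hat M$ with reduction $(\gr M)_\p$.

\section{Endomorphisms of finite modules}\label{finite}

Fix $\p$, with residue field $\kappa$. Call a finitely generated $\hat A$--module $P$ {\em finite} if $L/\hbar L$ has finite length. This length $\ell(P)$ is independent of the lattice and additive in $P$, so $P$ has finite length. For a fixed lattice $L$, for $x\in P$ and for $f\in\End P=\End_{\hat A}P$ put
\[
\ord x=\sup\{a: x\in\hbar^aL\},\qquad \ord f=\sup\{a: fL\subset\hbar^aL\}.
\]
The algebra $\End P$ is complete in the corresponding topology. A set of endomorphisms is {\em bounded} if it preserves some lattice. An endomorphism $f$ is {\em small} if $f^j\to0$, or equivalently if $\hbar^{-1}f^j$ is bounded for some $j$.

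\begin{lemma}\label{basic}
{\rm (a)} Let a finite set $\Sigma\subset\End P$ preserve a submodule $P'$. If $\Sigma$ is bounded on $P'$ and on $P/P'$, it is bounded on $P$. The same holds for smallness of one endomorphism.

{\rm (b)} Let $L_\alpha$ be a downward directed family of submodules of $L$, none of them contained in $\hbar L$. Then $\bigcap L_\alpha\neq0$.
\end{lemma}

\pf (a) Let $L'\subset P'$ be a stable lattice. Let $L_1\subset P$ be a finitely generated $\hat R$--module that maps onto a stable lattice of $P/P'$. Then $L_1+\hbar^{-a}L'$ is a stable lattice for large $a$. For smallness apply this to $\hbar^{-1}f^j$.

(b) Since $L/\hbar^jL$ has finite length, the images of the $L_\alpha$ in it have a least member $X_j$. The maps $X_{j+1}\to X_j$ are surjective and $X_1\ne0$. A nonzero element of $\varprojlim X_j$ lies in the closure of every $L_\alpha$, hence in $L_\alpha$. \epf

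For a finite set $\Sigma\subset\End P$ let $w$ run over the words in $\Sigma$, and let $|w|$ be the length. By superadditivity the limit
\[
\rho(\Sigma)=\lim_{j\to\infty}\frac1j\min_{|w|=j}\ord w\ \in(-\infty,+\infty]
\]
exists. It does not depend on $L$.

\begin{lemma}\label{extremal}
Suppose that $P\ne0$ has no proper nonzero $\Sigma$--stable submodule and that $\rho=\rho(\Sigma)$ is finite. Then $\ord w-\rho|w|$ is bounded below, $\rho$ is rational, and $\rho(w)=\rho|w|$ for some nonempty word $w$.
\end{lemma}

\pf Let $L_j$ be the module of all $x\in L$ with $\ord(wx)\ge\rho|w|$ whenever $|w|\le j$. Suppose that $L_j\subset\hbar L$. Orders are integers, so there is an $\eta>0$ with the following property: every $x\ne0$ has a word $w$ with $1\le|w|\le j$ and
\[
\ord(wx)\le\ord x+(\rho-\eta)|w|.
\]
Iterating, we find arbitrarily long words with $\ord w\le(\rho-\eta)|w|$. This contradicts the definition of $\rho$. Hence $\bigcap L_j\ne0$ by Lemma \ref{basic}(b).

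Put $v(x)=\inf_w(\ord(wx)-\rho|w|)$, the empty word included. The vectors with $v(x)>-\infty$ form a nonzero $\Sigma$--stable submodule, which must be $P$. Since $L$ is finitely generated, $\ord x-C\le v(x)\le\ord x$ for a constant $C$. Also $v(fx)\ge v(x)+\rho$ for $f\in\Sigma$. This proves the first assertion.

The sets $P_a=\{v\ge a\}$ are lattices and $\hbar P_a=P_{a+1}$. So $v$ takes finitely many values modulo $\Z$, and
\[
G=\bigoplus_{0\le a<1}P_a/P_{>a}
\]
is an $S_\p$--module of finite length. Each $f\in\Sigma$ acts on $G$ with degree $\rho$ modulo $\Z$. Suppose that every nonempty word is nilpotent on $G$. By Levitzki's theorem on semigroups of nilpotent matrices, applied to the spaces $\p^iG/\p^{i+1}G$, all words of some length $N$ vanish on $G$. These words increase $v$ by at least $\rho N+\eta'$ with $\eta'>0$, which again contradicts the definition of $\rho$.

So some $w$ is not nilpotent on $G$. For every $j$ there is then an $x\ne0$ with $v(w^jx)=v(x)+j\rho|w|$. Hence $\rho(w)=\rho|w|$. The numbers $j\rho|w|$ take finitely many values modulo $\Z$, so $\rho$ is rational. \epf

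Call $f$ {\em isoclinic of slope} $a/b$ if some positive power of $\hbar^{-a}f^b$ is an automorphism of a lattice. Then $\rho(f)=a/b$.

\begin{lemma}\label{slopes}
{\rm (a)} If every word in a finite set $\Sigma$ is bounded, then $\Sigma$ is bounded.

{\rm (b)} On each composition factor of $P$ as an $\hat A[f]$--module, $f$ is zero or isoclinic.

{\rm (c)} Call the slopes on these factors the slopes of $f$, with $\infty$ for zero. If $a/b$, $b>0$, is not a slope, then $g=(1+\hbar^{-a}f^b)^{-1}$ exists. The closure of $\Z[g]$ contains an idempotent $e$ such that the slopes of $f$ are greater than $a/b$ on $eP$ and less than $a/b$ on $(1-e)P$.
\end{lemma}

\pf (a) By Lemma \ref{basic}(a) we may assume that $P$ is irreducible under $\Sigma$. If $\rho(\Sigma)$ is finite, it is nonnegative by Lemma \ref{extremal}. Whether it is finite or not, the orders of all words are bounded below. So $\sum_wwL$ is a stable lattice.

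(b) Let $P$ be irreducible under $f\ne0$. Then $f$ is invertible and $\rho(f)=a/b$ is finite. By Lemma \ref{extremal}, $h=\hbar^{-a}f^b$ preserves a lattice $L$ and is not small. Fitting's lemma for the modules $L/\hbar^jL$ gives $L=L'\oplus L''$, with $h$ bijective on $L'$ and small on $L''$. The module $L''[\hbar^{-1}]=\{x:h^jx\to0\}$ is proper and $f$--stable, hence zero.

(c) Put $h=\hbar^{-a}f^b$. On each factor either $h$ or $h^{-1}$ is small. Therefore $g$ exists, and on each factor either $g-1$ or $g$ is small. By Lemma \ref{basic}(a), $g$ is bounded and $g^2-g$ is small. The iteration $g\mapsto3g^2-2g^3$ converges to the required idempotent. \epf

By Lemma \ref{basic}(a), an endomorphism with a single slope is either nilpotent or isoclinic.

\begin{theorem}\label{closure}
Let ${\cal R}\subset\End P$ be a division algebra containing $\hbar$. Suppose that $P$ has no proper nonzero ${\cal R}$--stable submodule. Then the closure $\E$ of ${\cal R}$ is a matrix algebra $\Mat_r(\D)$ over a division algebra, and correspondingly $P=P_0^r$. The function $\rho$ is a discrete valuation on $\D$, and its valuation ring $\OO$ preserves a lattice $L_0\subset P_0$.
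\end{theorem}

\pf Inversion is continuous and ${\cal R}$ is dense in $\E$. So if $f\in\E$ is invertible in $\End P$, then $f^{-1}\in\E$. Every nonzero ideal of $\E$ maps $P$ onto $P$, so $\E$ is prime. The socle of $P$ is ${\cal R}$--stable, so $P$ is semisimple and $\End P$ is Artinian.

Write $1$ as a sum of orthogonal primitive idempotents of $\E$, and let $e$ be one of them. An element of $e\E e$ with two slopes on $eP$ would give a nontrivial idempotent of $e\E e$, by Lemma \ref{slopes}(c). Hence every element of $e\E e$ is nilpotent or isoclinic on $eP$, and in the second case it is a unit of $e\E e$. So $e\E e$ is local with nil radical. A nil subring of an Artinian ring is nilpotent, and $e\E e$ is prime. Thus $\D=e\E e$ is a division algebra. The prime ring $\E$ is now a sum of minimal left ideals, whence $\E=\Mat_r(\D)$ and $P_0=eP$.

Let $[L:L']$ be the length of $L/(L\cap L')$ minus the length of $L'/(L\cap L')$. The map $f\mapsto[L:fL]$ is a homomorphism from the automorphism group of $P_0$ to $\Z$, and it is independent of the lattice $L\subset P_0$. On isoclinic elements it equals $\ell(P_0)\rho(f)$. Also $\rho(f)\ge0$ if and only if $f$ is bounded, and then $1+f$ is bounded. Therefore $\rho$ is a discrete valuation on $\D$.

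Every finite subset $\Sigma$ of $\OO$ is bounded, by Lemma \ref{slopes}(a). Let $L_\Sigma$ be the largest $\Sigma$--stable submodule of $L$. It is nonzero. It is not contained in $\hbar L$, since otherwise $\hbar^{-1}L_\Sigma$ would be a larger one. By Lemma \ref{basic}(b) the $\OO$--stable module $L_0=\bigcap L_\Sigma$ is nonzero. As $P_0$ has no proper nonzero $\D$--stable submodule, $L_0$ is a lattice. \epf

Let $\varpi$ be a uniformizer of $\OO$ and put $\bar\D=\OO/\varpi\OO$. Let $V$ be a composition factor of $L_0/\hbar L_0$ as an $\hat R\otimes\OO$--module. It is killed by $\p$ and by $\varpi$, so it is a finite dimensional $\kappa$--space on which $\bar\D$ acts. By Kaplansky's theorem on polynomial identities, $\bar\D$ is finite dimensional over its centre $\LL$. The fields $\kappa$ and $\LL$ generate in $\End V$ a field $\kappa_V$ that is finite over $\kappa$.

Varying $V$ and the $\kappa$--embedding $\kappa_V\to\bar\kappa$, we get a finite set ${\cal S}$ of embeddings $\sigma:\LL\to\bar\kappa$. If $f\in\OO$ has residue $\lambda\in\LL$, then its eigenvalues on $L_0/\hbar L_0$, that is, on the factors $V$, are the elements $\sigma\lambda$ with $\sigma\in{\cal S}$.

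\section{Rational Hecke algebras}\label{rational}

Let $M$ be a critical module of dimension $\delta$. It is a simple object of the quotient category. If a module $Y$ has no nonzero negligible submodule, let $Y^\sharp$ be its Gabriel localization, the largest essential extension of $Y$ with $Y^\sharp/Y$ negligible. Homomorphisms into $Y^\sharp$ are the same as morphisms to $Y$ in the quotient category. The operation $\sharp$ commutes with direct sums.

\begin{definition}
The rational Hecke algebra of $M$ is the division algebra $\Q=\Q(M)=\End_A(M^\sharp)$.
\end{definition}

Its elements are the homomorphisms from nonzero submodules of $M$ to $M$, two being identified when they agree on the intersection of their domains. It contains $\End_A(M)$.

We shall use the following form of the {\em density theorem}. If $x_1,\dots,x_p\in M^\sharp$ are independent over $\Q$, then some $a\in A$ kills $x_2,\dots,x_p$ but not $x_1$. Otherwise $(ax_2,\dots,ax_p)\mapsto ax_1$ would be a well defined homomorphism. By semisimplicity in the quotient category it would extend to $(M^\sharp)^{p-1}$ and give a linear relation.

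Let $Z$ be a component of $\Ch M$, and microlocalize at its ideal $\p$. By (A), $\dim Z=\delta$. Here $\kappa=\C(Z)$, and $\hat M$ is a nonzero finite module. Negligible modules have zero microlocalization, so $M^\sharp$ and all its nonzero submodules have the same microlocalization $\hat M$.

A nonzero element of $\Q[\hbar]$ is injective on $M^\sharp[\hbar^{\pm1}]$. By flatness it is injective on $\hat M$, and hence bijective. So the division algebra of fractions $\Q(\hbar)$ acts on $\hat M$.

A {\em branch} of $M$ along $Z$ is a simple quotient $P$ of $\hat M$ as an $\hat A\otimes\Q(\hbar)$--module. Theorem \ref{closure} applies to $P$ with ${\cal R}=\Q(\hbar)$. By density, the elements of $\Q(\hbar)$ that preserve the lattice $L_0^r$ map onto $\Mat_r(\bar\D)$.

\begin{definition}
The algebra $\Mat_r(\bar\D)$ is the classical limit of $\Q$ on the branch $P$. We write $t(P)$ for the transcendence degree over $\C$ of its centre $\LL$.
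\end{definition}

By (C), $\{\p,\p\}\subset\p$. So the Hamiltonian fields of the elements of $\p$ are tangent to $Z$. They span the {\em characteristic foliation}, whose leaves are the classical gauge orbits. Let $I(Z)\subset\C(Z)$ be its field of first integrals, and let $i(Z)$ be the transcendence degree of $I(Z)$.

\begin{proposition}\label{integrals}
Each field $\sigma\LL$ with $\sigma\in{\cal S}$ is algebraic over $I(Z)$. In particular $t(P)\le i(Z)$.
\end{proposition}

\pf Let $f\in\OO$ have residue $\lambda\in\LL$. Apply (C) to $\Gamma=(\hat R/\hbar^{2s}\hat R)[T]$, to $\epsilon=\hbar^s$, and to the module $L_0/\hbar^{2s}L_0$, on which $T$ acts as $f$. Let $\mu\in S_\p[T]$ be a monic lift of the squarefree polynomial over $\kappa$ whose roots are the $\sigma\lambda$. The radical of the annihilator is the preimage of the ideal $(\p,\mu)$ of $S_\p[T]$.

Hence $\{a,\mu\}\in(\p,\mu)$ for $a\in\p$. The degree of $\{a,\mu\}$ in $T$ is less than that of $\mu$, so $\{a,\mu\}$ vanishes modulo $\p$. The coefficients of $\mu$ therefore restrict to first integrals on $Z$. \epf

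For $x\in M^\sharp$ let $r_k(x)$ be the dimension over $\Q$ of the span of $F_kA\,x$.

\begin{lemma}\label{rank}
There is a $c_0>0$ such that $r_k(x)\ge c_0k^{\delta-t(P)}$ for all nonzero $x\in M^\sharp$ and all $k\ge1$.
\end{lemma}

\pf The vector $x$ generates $\hat M$, so its image in $P=P_0^r$ has a nonzero component $x_0$. If $p$ vectors span $F_kA\,x$ over $\Q$, then the $pr$ components of their images span $F_kA\,x_0$ over $\D$. So it is enough to bound below the dimension of the $\D$--span of $F_kA\,x_0$. Multiplying by a power of $\varpi$, we may assume that $x_0\in L_0\setminus\varpi L_0$.

Let $V$ be a simple quotient of the $\hat R\otimes\OO$--submodule of $L_0/\varpi L_0$ generated by $x_0$. The image $\bar x$ of $x_0$ in $V$ is nonzero. Put $g=\delta-t(P)$. Since $\kappa_V$ is finite over $\C(Z)$, some $g$ of the generators of $S$, say $z_1,\dots,z_g$, are algebraically independent over $\LL$ in $\kappa_V$. Lift them to homogeneous elements $a_1,\dots,a_g$ of $R$.

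We claim that the vectors $a^Jx_0=a_1^{j_1}\cdots a_g^{j_g}x_0$ are independent over $\D$. A relation $\sum q_Ja^Jx_0=0$ can be normalized so that all $q_J$ lie in $\OO$ and one is a unit. It then gives $(\sum\bar q_Jz^J)\bar x=0$. This is impossible, because $\bar\D\otimes_\LL\LL(z_1,\dots,z_g)$ is a division algebra that acts on $V$. Finally, the number of monomials $a^J$ of degree at most $k$ is at least $c_1k^g$, where $c_1>0$ depends only on $A$. \epf

\section{Kernels}\label{kernels}

Let $M'$ be a critical module of dimension $\delta'$ over a second PBW algebra $A'$, and put $\Q'=\Q(M')$. For $A'$--modules the word negligible refers to $\delta'$.

\begin{definition}
A kernel joining $M$ and $M'$ is an $A\otimes A'$--module $K$ generated by a vector $\xi\ne0$ such that $A\xi$ embeds in $M^\sharp$ and $A'\xi$ embeds in $M'^\sharp$. We also require that $K$ have no nonzero negligible submodule over $A$ or over $A'$.
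\end{definition}

One should think of $\xi$ as a function or distribution $\xi(x,y)$. Then $A\xi$ is the system of equations in $x$ satisfied by all the superpositions $\int\xi(x,y)\varphi(y)\,dy$. For this reason we call $M$ the {\em range} of the kernel.

For a right $\Q\otimes\Q'$--module $H$ put
\[
T(H)=H\otimes_{\Q\otimes\Q'}(M^\sharp\otimes M'^\sharp)=(H\otimes_{\Q'}M'^\sharp)\otimes_\Q M^\sharp .
\]
The functor $T$ is exact. Any nonzero tensor $h\otimes u\otimes u'$ in $T(H)$ generates a kernel. By the density theorem, used once on each side, every nonzero submodule of $T(H)$ contains such a tensor. In particular, if $H\ne0$, then $T(H)$ contains a kernel that is critical over $A\otimes A'$.

\begin{lemma}\label{factor}
{\rm (a)} Every nonzero $A\otimes A'$--module contains a kernel joining some pair of critical modules.

{\rm (b)} Every kernel joining $M$ and $M'$ embeds in some $T(H)$ in such a way that $\xi=h\otimes u\otimes u'$ and $h$ generates $H$.
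\end{lemma}

\pf (a) The nonzero vectors $\xi$ for which $\dim A\xi$ is least form, together with $0$, an $A\otimes A'$--submodule. Pass to this submodule, and then do the same for $A'$. Now all nonzero cyclic $A$--submodules have one dimension, and so do all nonzero cyclic $A'$--submodules. Choose $\xi$ with $A\xi$ critical, and $a'$ with $A'a'\xi$ critical. The module $Aa'\xi$ is a quotient of $A\xi$ of the same dimension, so it is isomorphic to $A\xi$. Thus $a'\xi$ generates a kernel.

(b) As an $A$--module, $K$ is a sum of copies of $A\xi$. So in the quotient category it is a direct sum of copies of $M$, and
\[
K^\sharp=V\otimes_\Q M^\sharp,\qquad V=\Hom_A(M^\sharp,K^\sharp).
\]
By functoriality $A'$ acts on $V$ and commutes with $\Q$. We have $\xi=v\otimes u$ with $A'v\cong A'\xi$. Since $K$ is essential in $K^\sharp$, we have $V=A'v\Q$. For $0\ne y\in V$ some nonzero $y\otimes x$ lies in $K$, and $A'y\cong A'(y\otimes x)$. Hence $V$ has no nonzero negligible $A'$--submodule.

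The same argument over $A'$ now gives $V^\sharp=H\otimes_{\Q'}M'^\sharp$ and $v=h\otimes u'$, with $\Q$ acting on $H$ by functoriality. It remains to replace $H$ by the submodule generated by $h$. \epf

\begin{proposition}\label{lower}
Let $K\subset T(H)$ be as in Lemma \ref{factor}(b), and let $P'$ be a branch of $M'$. Then
\[
\dim K\ge\delta+\delta'-t(P').
\]
If equality holds, $H$ is finite dimensional over $\Q$.
\end{proposition}

\pf Put $F_kK=F_k(A\otimes A')\xi$. The space $H$ is spanned over $\Q$ by the vectors $hq'$ with $q'\in\Q'$. Let $hq'_1,\dots,hq'_p$ be independent over $\Q$. Choose $x\ne0$ in $M'^\sharp$ with all $q'_jx$ in $A'u'$, say in $F_CA'u'$. Let $y_1,\dots,y_N\in F_kA'x$ be independent over $\Q'$, where $N=r_k(x)$.

The vectors $hq'_j\otimes y_i=h\otimes q'_jy_i$ are independent over $\Q$ and lie in $h\otimes F_{k+C}A'u'$. Therefore
\begin{equation}\label{count}
\dim_\C F_{2k+C}K\ \ge\ p\cdot r_k(x)\cdot\dim_\C F_kAu .
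\end{equation}
By Lemma \ref{rank} the right side is at least $p\,c\,k^{\delta+\delta'-t(P')}$ for large $k$, where $c>0$ does not depend on $p$ or $x$. Letting $k\to\infty$ gives the inequality. In the case of equality it also gives a bound for $p$. \epf

\section{Structure of the rational Hecke algebras}\label{structure}

By (B), $N=M^\vee$ is a critical $A^{op}$--module of dimension $\delta$, and $f\mapsto f^\vee$ identifies $\Q(N)$ with $\Q^{op}$. Take $H=\Q$, the diagonal module. Then
\[
T(\Q)=(M^\sharp\otimes N^\sharp)\big/\langle\, fx\otimes y-x\otimes f^\vee y:\ f\in\Q\,\rangle .
\]

\begin{definition}
A projector of $M$ is a critical $A\otimes A^{op}$--submodule $\Pi\subset T(\Q)$ generated by a vector $u\otimes v$.
\end{definition}

Projectors exist and are kernels joining $M$ and $N$. For $M=A$ one can take $\Pi=A$. For $M=A_n/A_n\partial_1$ one can take the bimodule generated by the kernel $\delta(x_2-y_2)\cdots\delta(x_n-y_n)$ of integration along $x_1$.

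\begin{theorem}\label{main}
For every component $Z$ of $\Ch M$, every branch $P$ along $Z$ and every projector $\Pi$,
\[
t(P)=2\dim M-\dim\Pi .
\]
Thus $t(P)$ is an invariant $t(M)$ of the module. It does not depend on $P$, on $Z$ or on the PBW filtration of $A$, and $t(M)\le i(Z)$ for every $Z$.
\end{theorem}

The proof studies $\Pi$ near the diagonal of $Z\times Z$. To see that it does not vanish there we need a pairing between $\hat M$ and $\hat N$.

Let $L$ be a lattice in a finite module $P$, and let $c$ be the height of $\p$. The groups
\[
\Ext^i_{\hat R}(L,S_\p)=\Ext^i_{S_\p}(L/\hbar L,S_\p)
\]
vanish for $i\ne c$. By Nakayama's lemma so do the groups $\Ext^i_{\hat R}(L,\hat R)$. It follows that $P\mapsto P^\vee=\Ext^c_{\hat A}(P,\hat A)$ is exact on finite modules, and that $L^\vee=\Ext^c_{\hat R}(L,\hat R)$ is a lattice in $P^\vee$. The reduction $L^\vee/\hbar L^\vee$ is the Matlis dual of $L/\hbar L$. By flatness $\hat N=\hat M^\vee$, compatibly with the action of $\Q(\hbar)$.

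\begin{lemma}\label{pairing}
There is an $\hat R$--bimodule $U$ with the following properties.

{\rm (a)} The element $\hbar$ acts centrally and injectively, $\bigcap\hbar^jU=0$, and the two actions of $S_\p$ on $U/\hbar U$ coincide.

{\rm (b)} For finite $P$ there are bimodule maps $\langle\ ,\ \rangle:P\otimes P^\vee\to U[\hbar^{-1}]$ with $\langle\phi x,y\rangle=\langle x,\phi^\vee y\rangle$ for all homomorphisms $\phi$. If $y\ne0$, then $\langle P,y\rangle\ne0$.
\end{lemma}

\pf Let $\mathfrak a$ run over the left ideals for which $\hat R/\mathfrak a$ is a lattice in a finite module. They are closed under finite intersections. Put $U=\varinjlim(\hat R/\mathfrak a)^\vee$. The transition maps are dual to surjections, so they are injective modulo $\hbar$. Hence $U$ has no $\hbar$--torsion and $\bigcap\hbar^jU=0$.

For $x\in L$ choose $\mathfrak a$ killing $x$, and let $\phi_x:\hat R/\mathfrak a\to L$ send $1$ to $x$. Put $\langle x,y\rangle=\phi_x^\vee(y)$. This pairing is biadditive, natural in $L$ and right linear in $y$. Every $y\in(\hat R/\mathfrak a)^\vee$ equals $\langle1,y\rangle$. We define the left action on $U$ by $ay=\langle a,y\rangle$. Naturality gives $a\langle x,y\rangle=\langle ax,y\rangle$, and so this is an action.

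If $\mathfrak a$ kills both $x$ and $ax$, then modulo $\hbar$ the map $\phi_{ax}$ is the product of $\phi_x$ and the image of $a$ in $S_\p$. Matlis duality is $S_\p$--linear, so $a\langle x,y\rangle\equiv\langle x,y\rangle a$ modulo $\hbar U$. Finally, generators of $L$ give a surjection $(\hat R/\mathfrak a)^p\to L$. Its dual is injective, which proves the last assertion. \epf

\noindent{\em Proof of Theorem \ref{main}.} Put $t=t(P)$. Proposition \ref{lower}, with $M$ as the second module, gives $\dim\Pi\ge2\delta-t$. We prove the opposite inequality in three steps. The remaining assertions then follow from Proposition \ref{integrals} and the fact that $\Pi$ is defined without reference to a filtration.

\medskip\noindent
{\em Step 1: microlocalization at the diagonal.} Let $\q\subset S\otimes S$ be the ideal of the diagonal $\Delta\subset Z\times Z$. Let $\tilde R$ and $\tilde A$ be the rings of (D) for $A\otimes A^{op}$ and $\q$, and write $\tilde\Pi$ for the microlocalization of $\Pi$.

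There are commuting homomorphisms from $\hat R$ and $\hat R^{op}$ to $\tilde R$. For a left and a right $\hat R$--module, let $\boxtimes$ denote their tensor product over $\C[\hbar]$ with scalars extended to $\tilde R$. For lattices, $L\boxtimes L'$ is finitely generated, with reduction $(L/\hbar L\otimes L'/\hbar L')_\q$.

The modules $M^\sharp\otimes N^\sharp$ and $Au\otimes vA$ both microlocalize to $\hat M\boxtimes\hat N$. By flatness, $\tilde\Pi$ is the microlocalization of the whole of $T(\Q)$. So it is the quotient of $\hat M\boxtimes\hat N$ by the images of the operators
\[
\Phi_f=f\boxtimes1-1\boxtimes f^\vee,\qquad f\in\Q .
\]
The elements $f\in\Q(\hbar)$ for which the quotient map kills $\Phi_f$ form a subring closed under inversion. Hence it kills $\Phi_f$ for all $f\in\Q(\hbar)$.

By Lemma \ref{pairing}(a), an element of the Rees algebra of $A\otimes A^{op}$ whose reduction is not in $\q$ acts invertibly on $U/\hbar U$. It therefore acts invertibly on every $U/\hbar^jU$. So the completion $\tilde U$ of $U$ is an $\tilde R$--module. It contains $U$ and has no $\hbar$--torsion. The pairing extends to an $\tilde A$--linear map $\hat M\boxtimes\hat N\to\tilde U[\hbar^{-1}]$, which factors through $\tilde\Pi$.

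The branch $P$ gives a nonzero submodule $P^\vee\subset\hat N$. By Lemma \ref{pairing}(b), the image $Y$ of $\hat M\boxtimes P^\vee$ in $\tilde\Pi$ is nonzero. Choose a good filtration of $\Pi$ as in (A). The intersection of $Y$ with the corresponding lattice has a reduction that embeds in $(\gr\Pi)_\q$. So the support of $Y$ contains an irreducible variety $W$ with
\[
\Delta\subset W\subset Z\times Z,\qquad\dim W=\dim\Pi .
\]
Both projections $p_1,p_2:W\to Z$ are dominant.

\medskip\noindent
{\em Step 2: choice of observables.} There are $\lambda_1,\dots,\lambda_t\in\LL$ such that $\sigma_1\lambda_1,\dots,\sigma_t\lambda_t$ are algebraically independent for every choice of $\sigma_1,\dots,\sigma_t\in{\cal S}$. They are found one at a time: once $\lambda_1,\dots,\lambda_{i-1}$ are chosen, $\lambda_i$ has to avoid finitely many proper subfields of $\LL$, each of which contains $\C$.

Lift $\lambda_i$ to $\OO$ and regard the lift as a scalar matrix in $\E$. By density there is an $f_i\in\Q(\hbar)$ that preserves $L=L_0^r$ and agrees with this matrix on $L/\hbar L$. Then $f_i^\vee$ preserves $L^\vee$. On $L^\vee/\hbar L^\vee$ it is killed by a monic polynomial $\mu_i\in S_\p[T]$ whose roots modulo $\p$ are among the $\sigma\lambda_i$.

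\medskip\noindent
{\em Step 3: equations of $W$.} Fix $i$ and put $f=f_i$. By Lemma \ref{slopes}(c) we can write $\hat M=M_+\oplus M_-$, with $f$ bounded on $M_+$ and $f^{-1}$ small on $M_-$. On $M_-\boxtimes P^\vee$ the operator
\[
\Phi_f=(f\boxtimes1)(1-f^{-1}\boxtimes f^\vee)
\]
is surjective, by Nakayama's lemma. So $Y$ is a quotient of the cokernel of $\Phi_f$ on $M_+\boxtimes P^\vee$.

Choose an $f$--stable lattice $L_+\subset M_+$ and a monic $\nu_i\in S_\p[T]$ that kills $f$ on $L_+/\hbar L_+$. Consider the cokernel of $\Phi_f$ on $L_+\boxtimes L^\vee$, reduced modulo $\hbar$. On it $f\boxtimes1$ and $1\boxtimes f^\vee$ are the same operator, and this operator is killed by both $\nu_i\otimes1$ and $1\otimes\mu_i$. The resultant of these two polynomials therefore kills the module, and so it vanishes on $W$.

Thus $p_1^*\nu_i$ and $p_2^*\mu_i$ have a common root $\beta_i$ in an algebraic closure of $\C(W)$. By Step 2 the elements $\beta_1,\dots,\beta_t$ are algebraically independent over $\C$. They are algebraic over each of the fields $p_1^*\C(Z)$ and $p_2^*\C(Z)$, and these two fields generate $\C(W)$. Hence $\dim W\le t+2(\delta-t)=2\delta-t$. \epf

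We can now complete Proposition \ref{lower}. The argument for (\ref{count}), applied to a projector generated by $u\otimes v$, shows that
\begin{equation}\label{upper}
r_k(x)=O(k^{\delta-t(M)})\qquad\mbox{for all } x\in Au .
\end{equation}

\begin{theorem}\label{equality}
Let $K\subset T(H)$ be a kernel joining $M$ and $M'$, as in Lemma \ref{factor}(b). Then
\[
\dim K\ge\dim M+\dim M'-\min\{t(M),t(M')\}.
\]
If $\dim K=\dim M+\dim M'-t(M')$, then $H$ is finite dimensional over $\Q$. The converse holds when $K$ is critical.
\end{theorem}

\pf Only the converse remains to be proved. Let $K$ be critical and $\dim_\Q H<\infty$. Put $g=\delta'-t(M')$. Replacing $\xi$ by a nonzero vector of $A'\xi$ does not change $\dim K$. So by (\ref{upper}) we may assume that $r_j(u')=O(j^g)$. Put $K_j=(A\otimes F_jA')\xi$, and microlocalize over $A$ at a component $Z$ of $\Ch M$. Then
\[
\ell(\hat K_j)\le\ell(\hat M)\cdot\dim_\Q H\cdot r_j(u')=O(j^g).
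\]

Let $S'=\gr A'$. To a nonzero element of $A\otimes A'$ attach a bihomogeneous leading form in $S\otimes S'$, by taking the top term first for $A'$ and then for $A$. Let $\mathfrak b$ be the ideal of leading forms of the annihilator of $\xi$. In $S'$--degree $j$, the quotient $(S\otimes S')/\mathfrak b$ is the graded module of $K_j/K_{j-1}$. So the graded ring $(S_\p\otimes S')/\mathfrak b$ is nonzero, is Artinian in degree zero, and has Krull dimension at most $g$. The zero set of $\mathfrak b$ therefore has a component of dimension at most $\delta+g$.

It remains to recognize this zero set as a characteristic variety of $K$; this is a standard Gr\"obner basis argument. Choose $b_1,\dots,b_p$ in the annihilator whose leading forms generate $\mathfrak b$. Multiply the degrees in $A'$ by an integer $d$. This gives a new PBW filtration of $A\otimes A'$. For large $d$ the symbols of the $b_i$ in the new filtration are their leading forms.

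Any $b$ in the annihilator can be reduced to zero by repeatedly subtracting left multiples of the $b_i$ that cancel its leading form. The process stops, because the lexicographic order on bidegrees is a well ordering. None of the subtracted terms has a larger degree than $b$ in the new filtration. So the symbol of $b$ lies in $\mathfrak b$, and $\gr K=(S\otimes S')/\mathfrak b$. By (A), all components of its support have dimension $\dim K$. Hence $\dim K\le\delta+g$. \epf

The next theorem relates $t$ to the observables without denominators. A pure module has a finite filtration whose factors are critical of the same dimension; we call them its critical factors.

\begin{theorem}\label{size}
{\rm (a)} If $M$ is pure with critical factors $M_i$, then the Gelfand--Kirillov dimension of $\End_A(M)$ is at most $\max_i t(M_i)$.

{\rm (b)} If $M$ is critical, then $\Q(M)$ is finitely generated as a division algebra. It equals $\C$ if and only if $t(M)=0$.
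\end{theorem}

\pf (a) Let $E_k$ be the space of endomorphisms that raise a fixed good filtration by at most $k$. It suffices to show that $\dim_\C E_k=O(k^{\max t(M_i)})$. The space $E_k$ has a finite filtration whose factors embed in the analogous spaces $E_k^{ij}\subset\Hom_A(M_i,M_j)$.

If $E_k^{ij}\ne0$, we can identify $M_j^\sharp$ with $M_i^\sharp$, and then $E_k^{ij}\subset\Q(M_i)$. By Lemma \ref{rank} there are $p\ge c_0k^{\delta-t(M_i)}$ vectors $x_1,\dots,x_p$ in $F_{k+C}M_i$ that are independent over $\Q(M_i)$. The sum of the spaces $E_k^{ij}x_l$ is direct and lies in $F_{2k+C}M_j$. So $\dim_\C E_k^{ij}=O(k^{t(M_i)})$.

(b) For a division subalgebra $\Q_1\subset\Q$ consider the kernel of the map from $M\otimes N$ to $N^\sharp\otimes_{\Q_1}M^\sharp$. If $f\in\Q\setminus\Q_1$, then $fx\otimes y-x\otimes f^\vee y$ is nonzero in the target for all nonzero $x$ and $y$. For suitable $x$ and $y$ this vector belongs to $M\otimes N$. So the kernel grows strictly with $\Q_1$. As $M\otimes N$ is Noetherian over $A\otimes A^{op}$, the division subalgebras satisfy the ascending chain condition, and $\Q$ is finitely generated. (This argument follows the idea of \cite{RSW}.)

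If $\Q=\C$, then $\LL=\C$. Conversely, let $t(M)=0$. Take $H=\Q\otimes\Q^{op}$, so that $T(H)=M^\sharp\otimes N^\sharp$. The kernel generated by a vector $x\otimes y$ has dimension $2\delta$. By Theorem \ref{equality}, $H$ is finite dimensional over $\Q^{op}$. So $\dim_\C\Q<\infty$, and $\Q=\C$. \epf

\section{Howe duality and the quantum reduction}\label{reduction}

Let $A=A_n$ be the Weyl algebra with the Bernstein filtration. A critical module has dimension $n+m$, where $0\le m\le n$. We call $m$ its {\em defect}; holonomic modules are those of defect zero. A component $Z$ of the characteristic variety is generically cut out by $n-m$ first class constraints, and its characteristic foliation has rank $n-m$. Theorem \ref{main} gives
\begin{equation}\label{dirac}
t(M)\le i(Z)\le2m .
\end{equation}
The second inequality is an equality exactly when the foliation is algebraically integrable. Then the classical reduced space exists as a variety of dimension $2m$.

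Call two division algebras $\Q$ and $\Q'^{op}$ {\em commensurable} if some nonzero right $\Q\otimes\Q'$--module is finite dimensional over both $\Q$ and $\Q'$. Each of the two then embeds in a matrix algebra over the other.

\begin{theorem}\label{howe}
Let $M$ and $M'$ be critical modules over $A_n$ and $A_{n'}$, of defects $m$ and $m'$. They are joined by a holonomic kernel if and only if
\[
m=m',\qquad t(M)=t(M')=2m,
\]
and $\Q(M)$ is commensurable with $\Q(M')^{op}$.

Every simple holonomic $A_n\otimes A_{n'}$--module $K$ is such a kernel for some $M$ and $M'$. It has an embedding
\[
K\subset H\otimes_{\Q(M)\otimes\Q(M')}(M^\sharp\otimes M'^\sharp),
\]
where $H$ is finite dimensional over each of the two rational Hecke algebras.
\end{theorem}

\pf Let $K$ be a kernel of dimension $n+n'$. Theorem \ref{equality} and (\ref{dirac}) give
\[
m+m'\le t(M)\le2m,\qquad m+m'\le t(M')\le2m'.
\]
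So $m=m'$ and $t(M)=t(M')=2m$. The equality case of Theorem \ref{equality} holds on both sides. Hence $H$ is finite dimensional over $\Q$ and over $\Q'$.

Conversely, let $H$ realize the commensurability, and choose a critical kernel in $T(H)$. By Theorem \ref{equality} its dimension is $(n+m)+(n'+m)-2m=n+n'$. The assertions about simple modules follow from Lemma \ref{factor}. \epf

\begin{corollary}\label{range}
For a critical $A_n$--module $M$ of defect $m$ the following are equivalent:

{\rm (a)} $t(M)=2m$;

{\rm (b)} the projectors of $M$ are holonomic;

{\rm (c)} $M$ is the range of a holonomic kernel over $A_n\otimes A_{n'}$ for some $n'$.

\noindent
They imply that the characteristic foliation of every component of $\Ch M$ is algebraically integrable.
\end{corollary}

\pf Theorem \ref{main} shows that (a) is equivalent to (b). Since $A_n^{op}\cong A_n$, (b) implies (c). Theorem \ref{howe} shows that (c) implies (a). The last statement follows from (\ref{dirac}). \epf

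So an equation whose general bicharacteristics are not algebraic is not the range of any holonomic kernel, whatever its lower order terms may be. There is a similar criterion for solutions that depend on spectral parameters.

\begin{corollary}\label{liouville}
Let $M$ be a critical module over a PBW algebra. It is joined to the free module over $\C[\lambda_1,\dots,\lambda_j]$ by a kernel of dimension $\dim M$ if and only if the field $\C(\lambda_1,\dots,\lambda_j)$ embeds in a matrix algebra over $\Q(M)$. In that case $j\le t(M)$.
\end{corollary}

\pf For $M'=\C[\lambda_1,\dots,\lambda_j]$ we have $\Q'=\C(\lambda_1,\dots,\lambda_j)$ and $t(M')=\dim M'=j$. An embedding of $\Q'$ in a matrix algebra over $\Q$ is the same as a nonzero module $H$ that is finite dimensional over $\Q$. Now apply Theorem \ref{equality}. \epf

For the Weyl algebra and $j=m$, such a kernel is a family of holonomic systems with $m$ parameters whose solutions satisfy $M$ and generically nothing more. It is the analogue of a complete integral. The corollary says that it exists exactly when $M$ has $m$ independent commuting matrix symmetries, in the birational sense above.

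\medskip
We return to the setting of \cite{S}. Let $B$ be an augmented subalgebra of a PBW algebra $A$, and put $M=A\otimes_B\C$. For an $A$--module $V$ the space of physical states is $\Hom_A(M,V)$. The algebra $Hk^0(A,B)$ acts on it through a homomorphism to $\End_A(M)$. This homomorphism is an isomorphism when $\operatorname{Tor}^B_i(A,\C)=0$ for $i>0$ \cite{S}. If $M$ is also critical, our results give
\[
\operatorname{GKdim}Hk^0(A,B)\ \le\ t(M)\ =\ 2\dim M-\dim\Pi\ \le\ \min_Z i(Z).
\]
For pure $M$ one takes the maximum over the critical factors. In general $\End_A(M)$ preserves the filtration of $M$ by dimension, whose factors are pure. The bound then applies to $\End_A(M)$ modulo a nilpotent ideal. In particular, if $M$ is critical and the gauge flow on one component has no nonconstant first integral, every rational observable is a scalar.

The projector cannot be replaced by the classical data of one given filtration, as the following example shows.

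\begin{example}\label{ex}
\rm Let $A=A_2$ and let $\alpha$ be irrational. Take the single constraint
\[
C=x\partial_x-\alpha y\partial_y+x^3+y^3,\qquad B=\C[C],\qquad M=A/AC .
\]
For the Bernstein filtration the classical constraint is $x^3+y^3=0$. This is a union of three hyperplanes, and each has a reduced phase space of dimension two.

Now give $x$ and $y$ degree $1$, and give the derivatives degree $3$. The symbol of $C$ becomes $x\xi-\alpha y\eta$. It is irreducible, so $M$ is critical. Its Hamiltonian flow is Zariski dense in a two dimensional torus, whose general orbits on the three dimensional variety $Z$ are surfaces. So $i(Z)=1$.

The operator $-\alpha y\partial_y+y^3$ commutes with $C$ and gives an endomorphism of $M$ that is not a scalar. By Theorems \ref{main} and \ref{size}, $t(M)=1$. Thus $Hk^0(A,B)$ is too small to quantize the reduced space of the first filtration, even after denominators are allowed.
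\end{example}

\begin{remark}
\rm The results apply to quotients of PBW algebras, since their modules are modules over the PBW algebra. By Kashiwara's equivalence they also apply to differential operators on any smooth affine variety, embedded in an affine space.
\end{remark}

\begin{remark}
\rm The existence statements concern rational observables. For $Hk^0(A,B)$ itself we prove only the upper bound, and we make no claim about the components of nonzero degree.
\end{remark}

\end{document}
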